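\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ss}{\mathsf{S}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Gl}{\mathsf{GL}}
\newcommand{\sg}{\mathfrak{s}}
\newcommand{\ngo}{\mathfrak{n}}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\kg}{\mathfrak{k}}
\newcommand{\vg}{\mathfrak{v}}
\newcommand{\wg}{\mathfrak{w}}
\newcommand{\zg}{\mathfrak{z}}
\newcommand{\pca}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\vspan}{\operatorname{span}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
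\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Prescribed Ricci curvature on solvmanifolds]{On the prescribed Ricci curvature problem on solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the prescribed Ricci curvature problem for left-invariant semi-definite tensors on almost abelian Lie groups of any dimension. For a much larger class of solvable groups, which contains all negatively curved groups and all Iwasawa groups, we show that every negative definite left-invariant tensor is a Ricci tensor, up to scaling and up to products of closed left-invariant $1$-forms. In general the latter correction cannot be omitted. The proofs rest on a properness property of the Ricci map, which comes from the fact that the kernel of a non-positive Ricci tensor contains no expanded ideal of an almost abelian Lie algebra.
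\end{abstract}

\maketitle

\section{Introduction}

Which symmetric $2$-tensors on a given manifold are Ricci tensors? Locally, every non-degenerate one is, by a theorem of DeTurck \cite{DT81}. Globally there are obstructions \cite{DK84}, and since the Ricci tensor is invariant under scaling one usually follows Hamilton \cite{Ham84} and looks for a metric $g$ and a constant $c>0$ with
\begin{equation}\label{eqn_PRP}
	\Ric(g) = c\, T .
\end{equation}

Here we study \eqref{eqn_PRP} for invariant $g$ and $T$ on a homogeneous space $\G/\K$. The basic existence result in the compact case is due to Pulemotov \cite{Pul16}: if $\K$ is a maximal connected subgroup of $\G$, then \eqref{eqn_PRP} can be solved for every non-zero invariant $T\geq 0$. Our aim is to prove results of this global kind in the non-compact case, where the natural sign is $T\leq 0$.

We work on a connected solvable Lie group $\Ss$ with Lie algebra $\sg$. All metrics and tensors are left-invariant, and are identified with bilinear forms on $\sg$. Our first result is a general existence theorem.

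\begin{mainthm}\label{thm_main}
Let $\sg$ be solvable, with $\ngo := [\sg,\sg]$ of dimension at least $2$. Assume that for some $Y\in\sg$ all eigenvalues of $\ad Y|_\ngo$ have positive real part. Let $T$ be a symmetric bilinear form on $\sg$ which is negative definite on $\ngo$.
\begin{enumerate}[{\rm (i)}]
\item For every sufficiently large $c$ there is a metric $g$ such that
\[
	\Ric(g)(V,\cdot) = c\, T(V,\cdot) \qquad \hbox{for all } V\in \ngo .
\]
That is, $\Ric(g) - c\,T$ is a sum of products of closed left-invariant $1$-forms.
\item Suppose that $\dim \sg/\ngo = 1$, and let $H\in Y+\ngo$ be $T$-orthogonal to $\ngo$. There is $\lambda_0>0$, depending only on $\sg$, $H$ and $T|_\ngo$, such that \eqref{eqn_PRP} has a solution whenever $-\lambda_0 < T(H,H) < 0$.
\item If $\dim \sg/\ngo = 1$ and $\ngo$ is abelian, then \eqref{eqn_PRP} has a solution for every negative definite $T$.
\end{enumerate}
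\end{mainthm}

By Heintze's theorem \cite{Hei74}, the groups in (ii) are precisely the Lie groups of dimension at least $3$ which admit a metric of negative sectional curvature. Part (i) also covers the Iwasawa groups of the symmetric spaces of non-compact type, and more generally the Einstein solvmanifolds of negative scalar curvature \cite{Heb98,Lau10}. The only one of these spaces with $\dim \ngo = 1$ is the hyperbolic plane, where \eqref{eqn_PRP} is solved by $g=-T$ for any $T<0$. The bound in (ii) is needed: we will see that on the Iwasawa group of $\CC H^{l+1}$, $l\geq 2$, there are negative definite tensors for which \eqref{eqn_PRP} has no solution.

For almost abelian groups we obtain a necessary and sufficient condition. We write $\rad T$ for the radical of $T$, and we count $0$ as an imaginary number.

\begin{mainthm}\label{thm_aa}
Let $\sg$ be a Lie algebra with an abelian ideal $\ngo$ of codimension one. Choose $Y\notin \ngo$ so that $A:=\ad Y|_\ngo$ satisfies $\tr A\geq 0$. Let $T\neq 0$ be semi-definite, and let $\kg$ be the largest ideal of $\sg$ contained in $\rad T$. Then \eqref{eqn_PRP} has a solution if and only if $T\leq 0$, $\rad T\subset \ngo$, and one of the following holds:
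\begin{enumerate}[{\rm (a)}]
\item $\tr A>0$, the restriction $A|_\kg$ is semisimple with imaginary eigenvalues, and all eigenvalues of $A$ on $\ngo/\kg$ have positive real part;
\item $\tr A = 0$, $\kg=\ngo$, and $A$ is semisimple with at least one eigenvalue which is not imaginary.
\end{enumerate}
\end{mainthm}

For instance, on the groups of Theorem \ref{thm_main} (iii) a tensor $T\leq 0$ can be prescribed exactly when its radical lies in $\ngo$ and contains no non-zero ideal. We make no claim of uniqueness. Nor do we determine the exact range of solvability of \eqref{eqn_PRP} for indefinite tensors, or for groups which are not almost abelian.

Most of the literature on the homogeneous problem concerns compact spaces, where solutions are found as constrained critical points of the scalar curvature: see \cite{Pul16,GP17,PZ21} and the survey \cite{BP19}. In the non-compact case, Buttsworth solved \eqref{eqn_PRP} on unimodular Lie groups of dimension $3$ \cite{But19}, and Arroyo, Gould and Pulemotov studied naturally reductive metrics on simple groups \cite{AGP20}. Delay and Herzlich obtained perturbative results near rank-one symmetric spaces \cite{DH01}. Under essentially the hypothesis of Theorem \ref{thm_main}, Nikolayevsky and Nikonorov showed that \emph{some} negative definite tensor is a Ricci tensor \cite{NN15}. We are not aware of an earlier global existence theorem for \eqref{eqn_PRP} on these classes of groups.

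The local theory was developed by Lauret and Will \cite{LW22}. They ask whether the metrics at which the Ricci map is locally invertible up to scaling are dense. They prove that this is so for compact groups with indecomposable Lie algebra and for non-compact simple groups, and they observe that it can fail for products. As a complement to the above theorems we show that it also fails for certain indecomposable nilpotent groups, on which \emph{every} metric lies on a curve of non-homothetic metrics with the same Ricci tensor (Proposition \ref{prop_nil}).

The groups in Theorem \ref{thm_main} are not unimodular, so the variational approach is not available. We use degree theory instead. On an almost abelian group, \eqref{eqn_PRP} reduces to a matrix equation which is a non-linear version of Lyapunov's equation. The main point is to bound its solutions. Along a sequence of solutions the Lie brackets, written in orthonormal frames, remain bounded. If the metrics themselves degenerated, the limit would have an ideal in the kernel of its Ricci tensor, and this is excluded by a Sylvester equation (Lemma \ref{lem_kernel}). In the general case we enlarge the metric on $\ngo$, and on all but one of the remaining directions. In the limit we recover the almost abelian equation, coupled with a linear system for the orthogonal complement of $\ngo$. This system turns out to be invertible at every solution of the former, see \eqref{eqn_factor}.

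Section \ref{sec_Ric} collects the curvature formulae, and Section \ref{sec_counter} contains the two counterexamples mentioned above. Ideals in the kernel of the Ricci tensor are studied in Section \ref{sec_kernel}, and the matrix equation is solved in Section \ref{sec_degree}. Theorems \ref{thm_aa} and \ref{thm_main} are proved in Sections \ref{sec_proofB} and \ref{sec_proofA}.

\section{The Ricci curvature of solvmanifolds}\label{sec_Ric}

Let $g$ be a metric on $\sg$, with orthonormal basis $\{e_i\}$. By \cite[7.38]{Bes87},
\begin{equation}\label{eqn_Besse}
\begin{aligned}
	\Ric(X,X) = &-\tfrac12 \sum_i \big|[X,e_i]\big|^2 + \tfrac14 \sum_{i,j} g\big([e_i,e_j],X\big)^2 \\
	& - \tfrac12 \tr\big((\ad X)^2\big) - g\big([N,X],X\big),
\end{aligned}
\end{equation}
where $N\in\sg$ is defined by $g(N,X) = \tr\ad X$ for all $X$.

Let $\ngo$ be a nilpotent ideal containing $[\sg,\sg]$, and set $m:=\dim\ngo$. We fix a basis of $\ngo$, and use it to identify vectors and covectors with columns, and endomorphisms and bilinear forms with matrices. The norm of a matrix is $|A|^2 = \tr A^tA$, and $\pca$ denotes the cone of positive definite symmetric matrices. For a matrix $A$ and $\gamma\in\pca$ we put
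\begin{align}
	R_A(\gamma) &:= (\tr A)\,(\gamma A + A^t\gamma) + A^t\gamma A - \gamma A\gamma^{-1}A^t\gamma, \label{eqn_defR}\\
	\sigma_A(\gamma) &:= \tfrac12 \tr\big(\gamma^{-1}A^t\gamma A\big) + \tfrac12\tr (A^2). \nonumber
\end{align}
These are homogeneous in $\gamma$, of degree $1$ and $0$ respectively. If $\gamma = h^th$ and $B := hAh^{-1}$, then
\begin{equation}\label{eqn_equiv}
	R_A(\gamma) = h^t\, R_B(I)\, h, \qquad \sigma_A(\gamma) = \big|\tfrac12(B+B^t)\big|^2 .
\end{equation}
In particular $\sigma_A(\gamma)>0$ when $\tr A\neq 0$. Notice also that
\begin{equation}\label{eqn_RB}
	R_B(I) = (\tr B)(B+B^t) + B^tB - BB^t, \qquad \tr R_B(I) = 2(\tr B)^2 .
\end{equation}

\begin{lemma}\label{lem_Ric}
Let $g$ be a metric on $\sg$ with $g|_\ngo = \eps^{-1}\gamma$, where $\eps>0$ and $\gamma\in \pca$. Let $X_0,\dots,X_k$ be an orthogonal basis of $\ngo^\perp$, let $\{v_a\}$ be a $\gamma$-orthonormal basis of $\ngo$, and set
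\[
	t_j := |X_j|^{-1}, \quad A_j := \ad X_j|_\ngo, \quad \tau_j := \tr A_j, \quad F_{ij} := [X_i,X_j]\in\ngo .
\]
Denote by $\Ric^\ngo_\gamma$ the Ricci tensor of $(\ngo,\gamma)$. Then, for $V\in\ngo$,
\begin{align}
	\Ric|_\ngo &= \Ric^\ngo_\gamma - \frac{1}{2\eps}\sum_j t_j^2\, R_{A_j}(\gamma) + \frac{1}{4\eps^2}\sum_{i,j} t_i^2t_j^2\, (\gamma F_{ij})(\gamma F_{ij})^t, \label{eqn_nn}\\
	\Ric(X_j,V) &= -\frac{1}{2\eps}\sum_i t_i^2\, \gamma\big(F_{ij},(A_i+\tau_i I)V\big) - \frac12\sum_a \gamma\big(A_jv_a,[V,v_a]\big). \label{eqn_an}
\end{align}
If $k=0$, then $\Ric(X_0,X_0) = -\sigma_{A_0}(\gamma)$.
\end{lemma}

\begin{proof}
We use \eqref{eqn_Besse} with the orthonormal basis $\{t_jX_j\}\cup\{\sqrt{\eps}\,v_a\}$. Being a nilpotent ideal, $\ngo$ lies in the radical of the Killing form and in the kernel of $\tr\ad$. Hence $N = \sum_j t_j^2\tau_jX_j$.

Let $X=V\in\ngo$. The terms which only involve the $v_a$ add up to $\Ric^\ngo_\gamma(V,V)$. The pairs $(t_iX_i,t_jX_j)$ in the second sum give the last term of \eqref{eqn_nn}. What remains is
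\[
	\frac1\eps\sum_j t_j^2\Big( -\tfrac12\,\gamma(A_jV,A_jV) + \tfrac12\sum_a\gamma(A_jv_a,V)^2 - \tau_j\,\gamma(A_jV,V)\Big),
\]
and this is the middle term of \eqref{eqn_nn}, because $\sum_a v_av_a^t=\gamma^{-1}$.

Next we polarise \eqref{eqn_Besse} and evaluate at $(X_j,V)$. The second sum vanishes, as $X_j\perp[\sg,\sg]$. The last term gives $-\frac12 g([N,X_j],V)$, which is the part of \eqref{eqn_an} containing the $\tau_i$. The first sum gives the rest. Finally, if $k=0$ and $X=X_0$, only the first and third terms of \eqref{eqn_Besse} survive, and they add up to $-\sigma_{A_0}(\gamma)$.
\end{proof}

\begin{corollary}\label{cor_aa}
Let $\ngo$ be an abelian ideal of codimension one, $X$ a unit normal to $\ngo$, $A := \ad X|_\ngo$ and $\gamma := g|_\ngo$. Then
\[
	\Ric|_\ngo = -\tfrac12 R_A(\gamma), \qquad \Ric(X,\ngo) = 0, \qquad \Ric(X,X) = -\sigma_A(\gamma).
\]
\end{corollary}

\section{Two counterexamples}\label{sec_counter}

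The results of this section are not used later. We first show that Theorem \ref{thm_main} (iii) does not extend to all negatively curved groups.

\begin{example}
Let $l\geq 2$, and let $\ngo = \CC^l\oplus\RR Z$ be the Heisenberg algebra, with $[V,W] = \langle iV,W\rangle Z$ for the Euclidean product $\langle\cdot,\cdot\rangle$ of $\CC^l$. Let $\sg = \RR Y\ltimes\ngo$, where $\ad Y$ is the identity on $\CC^l$ and $[Y,Z]=2Z$. Consider the negative definite tensor $T$ for which $Y$, $\CC^l$ and $Z$ are mutually orthogonal, and
\[
	T(Y,Y) = -\lambda, \qquad T|_{\CC^l} = -\langle\cdot,\cdot\rangle, \qquad T(Z,Z) = -1 .
\]
We claim that \eqref{eqn_PRP} has no solution if $\lambda > 16(6l+8)$.

Suppose that $\Ric(g)=cT$. After rescaling $g$, there is a unit normal $X\in Y+\ngo$ to $\ngo$. Put $z := Z/|Z|$ and $\tau:=2l+2$, and let $\vg$ be the $g$-orthogonal complement of $z$ in $\ngo$. For $V,W\in\vg$ we may write
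\[
	[X,V] = V+u(V)z, \qquad [V,W] = \omega(V,W)z .
\]
With $|\omega|^2 = \sum_{a,b}\omega(v_a,v_b)^2$ for an orthonormal basis of $\vg$, Lemma \ref{lem_Ric} gives
\[
	\Ric(z,z) = -2\tau+\tfrac12|u|^2+\tfrac14|\omega|^2, \qquad \Ric(X,X) = -(2l+4) - \tfrac12|u|^2,
\]
as well as
\[
	\Ric(V,z) = 0, \qquad \Ric(V,V)\leq -\tau|V|^2, \qquad \hbox{for } V\in\ker u .
\]
From $\Ric(z,z)<0$ we get $|u|^2<4\tau$ and $|\omega|^2<8\tau$. The subspace $\ker u$ is $T$-orthogonal to $Z$, so it lies in $\CC^l$, with real codimension at most one. As $l\geq2$, it contains a complex line. Thus there are $V,W\in \ker u$ with $T(V,V)=T(W,W)=-1$ and $[V,W]=Z$. They satisfy $|V|^2,|W|^2\leq c/\tau$, whence
\[
	c = -\Ric(Z,Z) \leq 2\tau|Z|^2 \leq 2\tau\,|\omega|^2|V|^2|W|^2 \leq 16c^2 .
\]
So $c\geq 1/16$. On the other hand $c\lambda\leq -\Ric(X,X) \leq 2l+4+2\tau = 6l+8$, which proves the claim.
\end{example}

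A metric $g$ which is Ricci locally invertible in the sense of \cite{LW22} satisfies $\ker {\rm d}\Ric|_g = \RR g$. The following groups have no such metric.

\begin{proposition}\label{prop_nil}
For $k\geq 2$, let $\ngo$ be the nilpotent Lie algebra with basis $X_1,\dots,X_k$, $Y_0,\dots,Y_k$, $Z_0,Z_1$ and non-zero brackets
\[
	[X_i,Y_{i-1}] = Z_0, \qquad [X_i,Y_i] = Z_1, \qquad i=1,\dots,k.
\]
Then $\ngo$ is indecomposable. Moreover, every metric $g$ on $\ngo$ is the initial point of a smooth curve $(g_t)_{0\leq t<t_0}$ of pairwise non-homothetic metrics with $\Ric(g_t)=\Ric(g)$ and $g_0'\notin\RR g$.
\end{proposition}

\begin{proof}
The centre is $\zg = \vspan\{Z_0,Z_1\} = [\ngo,\ngo]$, so $\ngo$ has no abelian factor. If $\ngo$ were a direct sum of two non-zero ideals, each of them would therefore have a one-dimensional derived algebra. There would then be two non-zero $\zeta\in\zg^*$ for which the ranks of the forms $\zeta\circ[\cdot,\cdot]$ add up to at most $\dim\ngo/\zg = 2k+1$. This is impossible, since each such form has rank $2k$.

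Given $g$, set $\vg:=\zg^\perp$, and let $\wg$ be the intersection of $\vg$ with the abelian ideal spanned by $\zg$ and the $Y_i$. Then $\dim\wg=k+1$. For $Z\in \zg$ define a skew-symmetric map $J_Z$ of $\vg$ by $g(J_ZV,W) = g([V,W],Z)$, and let $J_1,J_2$ correspond to an orthonormal basis of $\zg$. Let $D$ be a symmetric endomorphism of $\vg$ with image in $\wg$. For small $t$, define $g_t$ by keeping $g|_\zg$ and the orthogonality $\vg\perp\zg$, and by setting $g_t = g((I+tD)^{-1}\cdot,\cdot)$ on $\vg$. By \eqref{eqn_Besse}, $\Ric(g_t)(\vg,\zg)=0$ and
\begin{align*}
	\Ric(g_t)(V,V) &= -\tfrac12\sum_\alpha g\big(J_\alpha^t(I+tD)J_\alpha V,V\big), \\
	\Ric(g_t)(Z,Z) &= \tfrac14\tr\big((I+tD)J_Z(I+tD)J_Z^t\big).
\end{align*}
Since $\wg$ is abelian we have $J_Z\wg\perp\wg$, so $DJ_ZD=0$. Hence $\Ric(g_t)$ is independent of $t$ provided that
\[
	\sum_\alpha J_\alpha^tDJ_\alpha = 0, \qquad \tr \big(DJ_\alpha J_\beta^t\big) = 0 \quad (1\leq\alpha\leq\beta\leq2).
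\]
The left-hand side of the first equation is symmetric and vanishes on $\wg$, so this equation imposes at most $k(k+1)/2$ linear conditions on $D$. Its trace is the sum of two of the other three conditions. The solutions thus form a space of dimension at least
\[
	\tfrac12(k+1)(k+2) - \tfrac12k(k+1) - 2 = k-1 \geq 1.
\]
Take a solution $D\neq0$. Then $g_0'$ is non-zero and vanishes on $\zg$, so $g_0'\notin\RR g$. The Ricci endomorphism of $g$ on $\vg$ is $\rho = -\frac12\sum_\alpha J_\alpha^tJ_\alpha<0$, and $\tr D\rho=0$. Thus the scalar curvature of $g_t$ is a negative constant, whereas $|\Ric(g_t)|_{g_t}^2$ is a quadratic polynomial in $t$ with leading coefficient $\tr(D\rho D\rho)>0$. This polynomial is injective on some interval $[0,t_0)$, and there the metrics are pairwise non-homothetic.
\end{proof}

\section{Ideals in the kernel of the Ricci curvature}\label{sec_kernel}

In the setting of Corollary \ref{cor_aa}, the ideals of $\sg$ contained in $\ngo$ are the $A$-invariant subspaces. The next lemma decides which of them lie in the kernel of a non-positive Ricci tensor. By \eqref{eqn_equiv} it is enough to consider $\gamma=I$.

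\begin{lemma}\label{lem_kernel}
Let $B$ be a real matrix with $\tau:=\tr B>0$, and assume that $R:=R_B(I)\geq0$. Then all eigenvalues of $B$ have non-negative real part. Moreover, a $B$-invariant subspace $\kg$ lies in $\ker R$ if and only if $\tr B|_\kg=0$, and in that case $\kg^\perp$ is also $B$-invariant.
\end{lemma}

\begin{proof}
With respect to $\kg\oplus\kg^\perp$ write
\[
	B = \begin{bmatrix} B_1 & C\\ 0 & B_2\end{bmatrix}, \qquad R = \begin{bmatrix} R_{11} & R_{12}\\ R_{12}^t & R_{22}\end{bmatrix}.
\]
By \eqref{eqn_RB},
\begin{equation}\label{eqn_blocks}
	\tr R_{11} = 2\tau\tr B_1 - |C|^2, \qquad R_{12} = (\tau I+B_1^t)\,C - C\,B_2^t .
\end{equation}
Since $R\geq 0$, it follows that $\tr B_1\geq0$. Applying this to the real generalised eigenspaces of $B$ proves the first claim. If $\tr B_1=0$, then \eqref{eqn_blocks} forces $C=0$ and $R_{11}=0$. So $\kg^\perp$ is invariant, and $\kg\subset\ker R$ by semi-definiteness.

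Conversely, let $\kg\subset\ker R$ and suppose that $\tr B_1>0$. Every eigenvalue $b$ of $B_2$ then satisfies $\operatorname{Re} b\leq\tr B_2<\tau$. The eigenvalues of the linear map
\[
	C\mapsto(\tau I+B_1^t)\,C-C\,B_2^t
\]
are the numbers $\tau+a-b$, with $a$ an eigenvalue of $B_1$ and $b$ one of $B_2$. They all have positive real part, so $R_{12}=0$ implies $C=0$. But then $\tr R_{11} = 2\tau\tr B_1>0$, contradicting $\kg\subset\ker R$.
\end{proof}

Non-positive Ricci curvature also bounds the Lie bracket in terms of its eigenvalues.

\begin{lemma}\label{lem_bound}
Under the assumptions of Lemma \ref{lem_kernel}, $|B|^2\leq 2\tau^2-\tr (B^2)$.
\end{lemma}

\begin{proof}
Put $P:=\frac12(B+B^t)$. Since $\tr\big((B^tB-BB^t)B\big)=0$, equation \eqref{eqn_RB} and $R\geq0$ yield
\[
	2\tau|P|^2 = \tr RB = \tr RP \leq (\tr R)\,|P| = 2\tau^2|P| .
\]
Hence $|P|\leq\tau$, and it remains to note that $|B|^2 = 2|P|^2-\tr (B^2)$.
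\end{proof}

\section{Properness and degree}\label{sec_degree}

We now solve the equation $R_A(\gamma)=Q$. Let us call a matrix $A$ \emph{expanding} if all its eigenvalues have positive real part. As in linear control theory, we call a pair $(A,Q)$, with $Q\geq0$ symmetric, \emph{observable} if $\ker Q$ contains no non-zero $A$-invariant subspace. By the Cayley--Hamilton theorem, the largest $A$-invariant subspace of $\ker Q$ is the kernel of
\[
	O(A,Q) := \sum_{j=0}^{m-1}(A^t)^j\,Q\,A^j .
\]
Thus $(A,Q)$ is observable if and only if $O(A,Q)>0$. This is Kalman's criterion, see \cite{Son98}.

The group $\Gl_m(\RR)$ acts on pairs by $h\cdot(A,Q) := (hAh^{-1},\,h^{-t}Qh^{-1})$. The following lemma says that the action is proper on observable pairs. The technique of recovering the convergence of a sequence of changes of basis from that of the transformed brackets, by excluding ideals, is used for nilpotent Lie algebras in \cite[Lemma 4.2]{AL20}.

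\begin{lemma}\label{lem_proper}
Let $(B_i,R_i) = h_i\cdot(A_i,Q_i)$. If $(A_i,Q_i)$ and $(B_i,R_i)$ both converge to observable pairs, then $(h_i)$ stays in a compact subset of $\Gl_m(\RR)$.
\end{lemma}

\begin{proof}
We have $O(A_i,Q_i) = h_i^t\,O(B_i,R_i)\,h_i$. There is $\kappa\geq1$ such that for large $i$ both $O(A_i,Q_i)$ and $O(B_i,R_i)$ lie between $\kappa^{-1}I$ and $\kappa I$. It follows that $\kappa^{-2}I\leq h_i^th_i\leq\kappa^2I$.
\end{proof}

\begin{proposition}\label{prop_compact}
Let $\gamma_i\in\pca$ satisfy $R_{A_i}(\gamma_i)=Q_i\geq0$. Assume that $(A_i,Q_i)$ converges to an observable pair $(A,Q)$ with $A$ expanding. Then $(\gamma_i)$ stays in a compact subset of $\pca$.
\end{proposition}

\begin{proof}
It suffices to find a subsequence which converges in $\pca$. Put $h_i:=\gamma_i^{1/2}$ and $(B_i,R_i):=h_i\cdot(A_i,Q_i)$. By \eqref{eqn_equiv}, $R_i=R_{B_i}(I)\geq0$. As $B_i$ is conjugate to $A_i$, Lemma \ref{lem_bound} shows that $(B_i)$ is bounded. After passing to a subsequence we have $B_i\to B$ and $R_i\to R:=R_B(I)\geq0$.

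The matrix $B$ has the same characteristic polynomial as $A$. Hence its trace on every non-zero invariant subspace is positive, and $(B,R)$ is observable by Lemma \ref{lem_kernel}. Lemma \ref{lem_proper} now applies.
\end{proof}

We use the Brouwer degree in the space of symmetric matrices, together with its standard properties: homotopy invariance, excision, and stability under uniformly small perturbations \cite[Theorem 3.1]{Dei85}.

\begin{corollary}\label{cor_degree}
Let $A$ be expanding.
\begin{enumerate}[{\rm (i)}]
\item If $Q>0$, then $R_A^{-1}(Q)$ is compact, and $\deg(R_A,U,Q)=1$ for every open neighbourhood $U$ of $R_A^{-1}(Q)$ with compact closure in $\pca$.
\item If $(A,Q)$ is observable, then $R_A(\gamma)=Q$ for some $\gamma\in\pca$.
\end{enumerate}
\end{corollary}

\begin{proof}
The matrices $A_s:=(1-s)A+sI$, $s\in[0,1]$, are expanding, and $(A_s,Q)$ is observable when $Q>0$. By Proposition \ref{prop_compact}, the set of $(s,\gamma)\in[0,1]\times\pca$ with $R_{A_s}(\gamma)=Q$ is compact. By excision we may assume that $U$ contains its projection to $\pca$. Then $\deg(R_A,U,Q)=\deg(R_I,U,Q)$, and the latter equals $1$ because $R_I(\gamma)=2m\gamma$.

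For (ii), use (i) to solve $R_A(\gamma_i)=Q+\frac1iI$, and pass to a limit by means of Proposition \ref{prop_compact}.
\end{proof}

\section{Proof of Theorem \ref{thm_aa}}\label{sec_proofB}

Since $\ngo$ is abelian, every element of $Y+\ngo$ acts on it by $A$. Put $Q:=-2\,T|_\ngo$.

Suppose first that $\Ric(g)=cT$. We rescale $g$ so that $\ngo$ has a unit normal $X\in Y+\ngo$, and we use a $g$-orthonormal basis of $\ngo$. Corollary \ref{cor_aa} then reads
\[
	R_A(I) = cQ, \qquad T(X,\ngo)=0, \qquad c\,T(X,X) = -\big|\tfrac12(A+A^t)\big|^2 .
\]
If $A$ were skew-symmetric we would have $T=0$. Thus $T(X,X)<0$. It follows that $T\leq0$, that $R_A(I)\geq0$, and that $\rad T=\ker Q\subset\ngo$.

If $\tr A=0$, then $R_A(I)$ is traceless, so it vanishes. Hence $\kg=\ngo$, and $A$ is normal but not skew-symmetric. This gives (b). If $\tr A>0$, then Lemma \ref{lem_kernel} shows that no eigenvalue of $A$ has negative real part, and that $\kg$ is the sum of the generalised eigenspaces of the imaginary eigenvalues. It also shows that every invariant subspace of $\kg$ has an invariant complement, so that $A|_\kg$ is semisimple. This gives (a).

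For the converse, let $T\leq0$ with $\rad T\subset\ngo$. Then $Q\geq 0$ and $\ker Q=\rad T$. We claim that there is $\gamma\in\pca$ with
\[
	R_A(\gamma)=Q, \qquad \sigma_A(\gamma)>0 .
\]
In case (b) we have $Q=0$, and any $\gamma$ for which $A$ is normal will do. In case (a), there is an $A$-invariant decomposition $\ngo=\kg\oplus\ngo_+$ with $A_+:=A|_{\ngo_+}$ expanding and $\tr A_+=\tr A$. The pair $(A_+,Q|_{\ngo_+})$ is observable by the maximality of $\kg$. Corollary \ref{cor_degree} (ii) provides a scalar product $\gamma_+$ on $\ngo_+$ with $R_{A_+}(\gamma_+)=Q|_{\ngo_+}$. Let $\gamma_0$ be a scalar product on $\kg$ for which $A|_\kg$ is skew-symmetric. Then the orthogonal sum $\gamma:=\gamma_0\oplus\gamma_+$ is as claimed.

The linear form $T(Y,\cdot)|_\ngo$ vanishes on $\ker Q$, so there is $H\in Y+\ngo$ with $T(H,\ngo)=0$. As $H\notin\rad T$, the number $\lambda:=-T(H,H)$ is positive. Set $c:=\sigma_A(\gamma)/\lambda$, and let $g$ be the metric with $g|_\ngo=c\gamma$ for which $H$ is a unit normal to $\ngo$. By Corollary \ref{cor_aa}, $\Ric(g)=cT$. \qed

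\section{Proof of Theorem \ref{thm_main}}\label{sec_proofA}

Part (iii) is the case $\rad T=0$ of Theorem \ref{thm_aa}, so it remains to prove (i) and (ii).

Put $Q:=-2\,T|_\ngo>0$, and let $H$ be the element of $Y+\ngo$ which is $T$-orthogonal to $\ngo$. By Lie's theorem, $A:=\ad H|_\ngo$ has the same eigenvalues as $\ad Y|_\ngo$, so it is expanding. Set $\tau:=\tr A$. Since $\ad H$ maps $\sg$ into $\ngo$ and is invertible on $\ngo$, we have
\[
	\sg=\ag\oplus\ngo, \qquad \ag:=\ker\ad H .
\]
Choose a basis $Y_0=H,Y_1,\dots,Y_k$ of $\ag$, and define $\theta_j\in\ngo$ by $T(Y_j+\theta_j,\ngo)=0$. Note that $\theta_0=0$.

For $\gamma\in\pca$, $\varphi=(\varphi_0,\dots,\varphi_k)\in\ngo^{k+1}$ and $\eps>0$ we define a metric $g=g(\gamma,\varphi,\eps)$ as follows. The vectors $X_j:=Y_j+\varphi_j$ are orthogonal to $\ngo$ and to each other, and
\[
	g|_\ngo=\eps^{-1}\gamma, \qquad |X_0|=1, \qquad |X_j|=\eps^{-1} \quad (j\geq1).
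\]
Consider the symmetric matrix $E$ and the covectors $E_0,\dots,E_k$ on $\ngo$ given by
\[
	E := -2\eps\,\Ric(g)|_\ngo, \qquad E_j := -2\eps\,\Ric(g)(X_j,\cdot)|_\ngo + Q(\theta_j-\varphi_j).
\]
We want to solve the system
\begin{equation}\label{eqn_system}
	E = Q, \qquad E_0=\dots=E_k=0 .
\end{equation}
The first equation says that $\Ric(g)|_\ngo=\eps^{-1}T|_\ngo$. Given this, and since $Y_j+\theta_j=X_j+(\theta_j-\varphi_j)$, the others say that $\Ric(g)(Y_j+\theta_j,\ngo)=0$. Thus \eqref{eqn_system} is equivalent to the conclusion of (i) with $c=\eps^{-1}$.

We apply Lemma \ref{lem_Ric} with $t_0=1$ and $t_j=\eps$ for $j\geq1$. As $F_{00}=0$, every non-zero term of the last sum in \eqref{eqn_nn} has $t_i^2t_j^2\in\{\eps^2,\eps^4\}$. Hence $E$ and the $E_j$ are polynomials in $\eps$, whose coefficients are smooth in $(\gamma,\varphi)$. In particular they are defined for all $\eps\in\RR$, and at $\eps=0$ we have
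\[
	E = R_{A_0}(\gamma), \qquad E_j = (A_0+\tau I)^t\gamma F_{0j} + Q(\theta_j-\varphi_j),
\]
where $A_0=A+\ad\varphi_0|_\ngo$. For $j=0$ this is $E_0=-Q\varphi_0$. If $\varphi_0=0$, then $A_0=A$ and $F_{0j}=[H,Y_j+\varphi_j]=A\varphi_j$. So for $\eps=0$ and $\varphi_0=0$ we obtain
\begin{equation}\label{eqn_limit}
	E=R_A(\gamma), \qquad E_j = L(\gamma)\varphi_j+Q\theta_j \quad (j\geq1),
\end{equation}
where $L(\gamma):=(A+\tau I)^t\gamma A-Q$.

\begin{lemma}\label{lem_L}
If $R_A(\gamma)=Q$, then $L(\gamma)$ is invertible.
\end{lemma}

\begin{proof}
Substituting \eqref{eqn_defR} for $Q$ we find
\begin{equation}\label{eqn_factor}
	L(\gamma) = \gamma A\gamma^{-1}A^t\gamma - \tau A^t\gamma = \gamma\,(A-\tau I)\,\gamma^{-1}A^t\,\gamma .
\end{equation}
Since $A$ is expanding and $m\geq2$, the real parts of its eigenvalues lie in the open interval $(0,\tau)$. Hence both $A$ and $A-\tau I$ are invertible.
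\end{proof}

By Corollary \ref{cor_degree} (i) and Lemma \ref{lem_L}, there is an open neighbourhood $U$ of $R_A^{-1}(Q)$, with compact closure $\overline U\subset\pca$, such that $L$ is invertible on $\overline U$. For $\gamma\in\overline U$ and $\eps=0$, the equations $E_0=\dots=E_k=0$ have the unique solution
\[
	\varphi_0=0, \qquad \varphi_j=-L(\gamma)^{-1}Q\theta_j \quad (j\geq1).
\]
At this solution, the derivative of $(E_0,\dots,E_k)$ with respect to $\varphi$ is block triangular, with diagonal blocks $-Q,L(\gamma),\dots,L(\gamma)$. It is therefore invertible. By the Implicit Function Theorem and the compactness of $\overline U$, the solution extends to a smooth family of solutions $\varphi(\gamma,\eps)$, defined for $\gamma$ near $\overline U$ and $|\eps|$ small.

It remains to solve the first equation in \eqref{eqn_system}. By \eqref{eqn_limit}, the continuous maps
\[
	f_\eps(\gamma) := E\big(\gamma,\varphi(\gamma,\eps),\eps\big)
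\]
converge to $R_A$ uniformly on $\overline U$ as $\eps\to0$. Thus for all small $\eps>0$ we have
\[
	\deg(f_\eps,U,Q) = \deg(R_A,U,Q) = 1,
\]
and $f_\eps(\gamma)=Q$ for some $\gamma\in U$. This proves (i).

Finally, let $k=0$ and put $\lambda:=-T(H,H)$. The set $U$ and the maps $\varphi$ and $f_\eps$ depend only on $\sg$, $H$ and $Q$, and not on $\lambda$. For a solution of \eqref{eqn_system} we have $\Ric(g)(H,\ngo)=0$, so the last assertion of Lemma \ref{lem_Ric} gives
\[
	\Ric(g)(H,H) = \Ric(g)(X_0,X_0)-\Ric(g)(\varphi_0,\varphi_0) = -\sigma_{A_0}(\gamma)+\frac{1}{2\eps}\,\varphi_0^tQ\varphi_0 .
\]
Therefore the full equation $\Ric(g)=\eps^{-1}T$ holds if, in addition to \eqref{eqn_system},
\[
	\psi(\gamma,\eps) := \eps\,\sigma_{A_0}(\gamma)-\tfrac12\,\varphi_0^tQ\varphi_0 = \lambda,
\]
where $\varphi_0=\varphi_0(\gamma,\eps)$. The function $\psi$ is smooth, and since $\varphi_0(\gamma,0)=0$ it satisfies
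\[
	\psi(\gamma,0)=0, \qquad \partial_\eps\psi(\gamma,0)=\sigma_A(\gamma)>0 .
\]
Hence for all small $\lambda>0$ the equation $\psi=\lambda$ has a solution $\eps=\eps(\gamma,\lambda)>0$, which is continuous in $\gamma\in\overline U$ and tends to $0$ uniformly as $\lambda\to0$. The maps $\gamma\mapsto f_{\eps(\gamma,\lambda)}(\gamma)$ then converge to $R_A$ uniformly on $\overline U$. As before, they take the value $Q$ for all $\lambda$ in some interval $(0,\lambda_0)$. This proves (ii). \qed

\begin{remark}
On the groups of Theorem \ref{thm_main} (iii), the Ricci iteration $\Ric(g_{i+1})=-g_i$ (cf.~\cite{PR19}) can be continued forever, starting from a suitable multiple of any metric. Indeed, applying the theorem repeatedly gives metrics $\tilde g_i$ and constants $c_i>0$ with $\Ric(\tilde g_{i+1})=-c_i\tilde g_i$, and one takes $g_i:=c_i\tilde g_i$.
\end{remark}

\end{document}
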